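\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{parskip}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\title{Improved Bounds for Arithmetic Progressions in a\\ Random Binary Subset-Sum Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

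\maketitle

\begin{abstract}
Given independent fair bits \(u=(u_n)_{n\ge0}\), put
\[
X_0=1,\qquad X_{n+1}=2X_n+u_n\qquad(n\ge0).
\]
Write \(A_u\) for the set of positive integers that are sums of distinct terms \(X_n\), and \(L_u(N)\) for the length of the longest arithmetic progression in \(A_u\cap[1,N]\). We show that, almost surely,
\[
\exp\bigl(c\sqrt{\log N}\bigr)\le L_u(N)\le N^{C/\log\log N}
\]
for all large \(N\), where \(c,C>0\) are absolute constants. The upper bound improves the estimate \(N^{2/3+o(1)}\) of Hegyv\'ari, Pham and Xue to \(N^{o(1)}\), and the lower bound proves an inequality that they left open. The upper bound follows from a sharp density estimate: on every progression in \([1,N]\) with at least \(N^{C/\log\log N}\) terms, the density of \(A_u\) exceeds its natural density by at most \(o(1)\).
\end{abstract}

\section{Introduction}\label{sec:intro}

The subset sums of a sufficiently large set of integers contain long arithmetic progressions. Results of this kind are due to Erd\H{o}s and S\'ark\"ozy \cite{ES}, Szemer\'edi and Vu \cite{SV}, and Schoen \cite{Schoen}, among others. They say little about sequences growing like \(2^n\), although the subset sums of such a sequence can have positive density. This paper concerns a random sequence with that rate of growth.

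For a binary sequence \(u=(u_n)_{n\ge0}\), put
\begin{equation}\label{eq:recurrence}
X_0=1,\qquad X_{n+1}=2X_n+u_n\qquad(n\ge0).
\end{equation}
Let \(A=A_u\) consist of the sums of the nonempty finite subsets of \(\{X_n:n\ge0\}\), and let \(A_0:=A\cup\{0\}\). We denote by \(L_u(N)\) the largest number of terms in an arithmetic progression, of positive difference, lying in \(A\cap[1,N]\). The set \(A\) has natural density \(1/\alpha\), where
\[
\alpha=\alpha_u:=1+\sum_{j\ge0}u_j2^{-j-1}.
\]
We take the \(u_n\) to be independent fair bits. Equivalently, \(X_n=\lfloor\alpha2^n\rfloor\) with \(\alpha\) uniform on \([1,2)\).

By a theorem of Hegyv\'ari \cite{Heg}, there is almost surely no infinite progression in \(A\). Finite progressions were studied by Hegyv\'ari, Pham and Xue \cite[Theorems~1.1 and~1.2]{HPX}, who obtained
\begin{equation}\label{eq:old}
\exp\!\left(c\sqrt{\frac{\log N}{\log\log N}}\right)\le L_u(N)
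\ll_u N^{2/3}\exp\!\left(C\sqrt{\log N\log\log N}\right)
\end{equation}
for large \(N\), the first inequality for every \(u\) and the second almost surely. We know of no later improvement. They conjectured the almost-sure upper bound \(\exp(C\sqrt{\log N})\), and proposed a matching lower bound as a further open problem \cite[Conjecture~1.3 and Section~4]{HPX}. We prove that lower bound, and we reduce the exponent \(2/3\) to zero.

\begin{theorem}\label{thm:lower}
For some absolute constant \(c>0\), almost surely
\[
L_u(N)\ge\exp\bigl(c\sqrt{\log N}\bigr)
\]
for all sufficiently large \(N\).
\end{theorem}

\begin{theorem}\label{thm:upper}
For some absolute constant \(C>0\), the following holds almost surely for all sufficiently large \(N\). Every arithmetic progression \(\cP\subseteq[1,N]\) with \(|\cP|\ge N^{C/\log\log N}\) satisfies
\begin{equation}\label{eq:density}
|A_u\cap\cP|\le\left(\frac1{\alpha_u}+(\log N)^{-1/300}\right)|\cP|.
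\end{equation}
In particular, almost surely \(L_u(N)\le N^{C/\log\log N}\) for all sufficiently large \(N\).
\end{theorem}

The choice \(\cP=[1,N]\) shows that the constant \(1/\alpha_u\) is optimal. Theorem~\ref{thm:upper} does not reach the upper bound conjectured in \cite{HPX}, which remains open. Theorem~\ref{thm:lower} uses the randomness of \(u\), so it does not supersede the first inequality of \eqref{eq:old} for arbitrary sequences.

In method, the closest predecessor of Theorem~\ref{thm:upper} is Spiegelhofer's theorem \cite{Spi} that the Thue--Morse sequence has level of distribution \(1\); see also \cite{Toumi}. Building on \cite{MR,MS}, he removes blocks of binary digits by repeated differencing and arrives at a Gowers norm of the kind estimated by Konieczny \cite{Kon}. We borrow this strategy. His exponential sum estimate is an average over the common difference. We must treat every difference, including those chosen with knowledge of \(u\), for which distant blocks of digits can move together and cancel. Our differencing step follows the estimate of Babai, Nisan and Szegedy \cite{BNS} for the generalized inner product.

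Theorem~\ref{thm:lower} combines the switching construction of \cite{HPX} with the Fourier approach to exact balancing problems developed in \cite{KLP,HR,FS}. Here the vectors to be balanced are overlapping windows of one random word, and so are dependent.

We write \(e(x)=e^{2\pi ix}\) and \(\Delta_hf(x)=f(x+h)-f(x)\). The distance from \(x\) to \(\Z\) is \(\|x\|\), and \(\nu_2\) is the \(2\)-adic valuation. Logarithms without a subscript are natural, and implied constants without a subscript are absolute.

\medskip
\noindent\textbf{Outline of the proofs.}
A vanishing signed sum of disjoint length-\(r\) windows of \(u\) yields a progression of length \(2^r\). In \cite{HPX} the windows have fixed positions, and about \(r\log r\) of them are used. We let each window slide, which gives it about \(\log r\) additional bits of freedom. Comparing the positive and negative parts of a Fourier integral then shows that \(O(r)\) windows suffice.

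For the upper bound, the increasing enumeration \(B\) of \(A_0\) is a sum of floor functions, one for each binary position. We estimate exponential sums of \(B\) along an arbitrary progression. After \(O(\log\log N)\) differencings, only certain short groups of positions survive, and different groups contribute independent factors. The positions within a group move at commensurable speeds, so they could cancel. Cancellation would force a run of linear relations among the bits of \(u\), and we choose the groups so that no such run occurs. It follows that the offset between a long progression and suitable nearby values of \(B\) has an almost translation-invariant distribution. Such an offset meets the gaps of \(A\) with at least their natural frequency.

\section{The almost-sure lower bound}\label{sec:lower}

Put \(U_n:=u_0+\dots+u_{n-1}\). Induction in \eqref{eq:recurrence} gives \(X_n<2^{n+1}\) and \(X_n-\sum_{i<n}X_i=1+U_n\). In particular, distinct sets of generators have distinct sums. For a given \(r\), write \(\bw(m):=(u_m,\dots,u_{m+r-1})\). The following lemma is contained in the proof of \cite[Proposition~2.3]{HPX}.

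\begin{lemma}\label{lem:switch}
Let \([n_i,n_i+r)\), \(1\le i\le m\), be disjoint subintervals of \([0,n)\), where \(m\ge1\). If \(\sum_i\sigma_i\bw(n_i)=0\) for some \(\sigma_i\in\{\pm1\}\), then \(L_u(2^{n+2})\ge2^r\).
\end{lemma}

\begin{proof}
By \eqref{eq:recurrence}, the numbers \(D_j:=\sum_i\sigma_iX_{n_i+j}\) satisfy \(D_j=2^jD_0\) for \(0\le j<r\). Also \(D_0\ne0\), since subset sums are distinct. Start with \(X_n\), and for each \(j\) add either all \(X_{n_i+j}\) with \(\sigma_i=1\) or all those with \(\sigma_i=-1\). The \(2^r\) resulting elements of \(A\) are less than \(2^{n+2}\) and form a progression of difference \(|D_0|\).
\end{proof}

Let \(K\) be a large absolute integer constant, let \(r\) be large, and put \(t:=Kr\). For \(0\le i<t\), define
\[
z_{i,j}:=u_{6ri+j}-u_{6ri+3r+j}\quad(0\le j<3r),\qquad
\bz_i(p):=(z_{i,p},\dots,z_{i,p+r-1})\quad(0\le p<2r).
\]
Identify \((\R/\Z)^r\) with \([-\frac12,\frac12)^r\), and let \(|\theta|\) be the Euclidean norm of \(\theta=(\theta_0,\dots,\theta_{r-1})\). Set
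\[
\mu_i(\theta):=\frac1{2r}\sum_{0\le p<2r}\cos\bigl(2\pi\theta\cdot\bz_i(p)\bigr),
\qquad F(\theta):=\prod_{0\le i<t}\mu_i(\theta).
\]
Then \(\int F\) is the proportion of choices of offsets \(p_i\) and signs \(\sigma_i\) for which \(\sum_i\sigma_i\bz_i(p_i)=0\). Any such choice gives a relation between \(2t\) disjoint windows, so
\begin{equation}\label{eq:positive}
\int F>0\quad\Longrightarrow\quad L_u(2^{6Kr^2+2})\ge2^r.
\end{equation}

For fixed \(\theta\), the \(\mu_i(\theta)\) are independent and identically distributed, with mean
\[
\varphi(\theta):=\prod_j\cos^2(\pi\theta_j),\qquad
1-\pi^2|\theta|^2\le\varphi(\theta)\le e^{-|\theta|^2}.
\]
Since \(\int_0^1\cos^{2m}(\pi x)\,dx=\binom{2m}m4^{-m}\), we have
\begin{equation}\label{eq:phi}
(4m)^{-r/2}\le\int\varphi^m\le m^{-r/2}\qquad(m\ge1).
\end{equation}
Put \(Z:=\int\varphi^t\), and let \(\lambda\) be the probability measure with density \(\varphi^t/Z\). The fluctuations of \(\mu_i\) are governed by
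\[
M=M(\theta):=\max_{x\in\R}\Bigl|\sum_j\theta_je(jx)\Bigr|,
\qquad |\theta|\le M\le\sqrt r\,|\theta|.
\]

\begin{lemma}\label{lem:tails}
There are constants \(c_1,c_2>0\), independent of \(K\) and \(r\), such that for all \(s>0\),
\begin{align}
\Prob\bigl(|\mu_i(\theta)-\varphi(\theta)|>s\bigr)&\le2\exp(-c_1rs^2/M^2)
\qquad(0<|\theta|\le1),\label{eq:conc}\\
\lambda\{M>s\}&\ll r\exp(-c_2Ks^2).\label{eq:flat}
\end{align}
\end{lemma}

\begin{proof}
We use the following inequality \cite[Theorem~5.3]{BLM}. Let \(f\) be a real function of independent fair bits, and let \(x^{(l)}\) be \(x\) with its \(l\)th bit flipped. If \(\sum_l(f(x)-f(x^{(l)}))^2\le v\) for every \(x\), then \(\Prob(|f-\E f|>s)\le2e^{-s^2/v}\).

Extend \(\theta\) by zero to all integer indices. By Taylor's theorem, flipping either bit in \(z_{i,l}\) changes \(\mu_i\) by at most
\[
\frac\pi r\Bigl|\sum_{0\le p<2r}\theta_{l-p}\sin\bigl(2\pi\theta\cdot\bz_i(p)\bigr)\Bigr|
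+\frac{\pi^2|\theta|^2}r.
\]
The inner sum is a convolution. By Parseval's identity, its squares sum over \(l\) to at most \(2rM^2\). We may therefore take \(v\ll(M^2+|\theta|^4)/r\ll M^2/r\), which proves \eqref{eq:conc}.

Under \(\lambda\), the variables \(\sqrt t\,\theta_j\) are independent and symmetric, with density at most \(2e^{-x^2}\). They are thus uniformly subgaussian, and for fixed \(x\) the set where \(|\sum_j\theta_je(jx)|>s/2\) has measure at most \(4\exp(-c_2ts^2/r)\). By Bernstein's inequality for trigonometric polynomials, \(M\) is at most twice the maximum over \(7r\) equally spaced values of \(x\). This gives \eqref{eq:flat}.
\end{proof}

\begin{proposition}\label{prop:balance}
If \(K\) is sufficiently large, then \(\int F>0\) with probability \(1-O(r^{-1/3})\).
\end{proposition}

\begin{proof}
Write \(F=F^+-F^-\) for the decomposition into positive and negative parts. Fix \(0<\eta\le1/5\), independently of \(K\), so that
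\begin{equation}\label{eq:eta}
8\exp\bigl(-c_1/(4x)\bigr)\le c_2x/2\qquad(0<x\le\eta^2).
\end{equation}
Note that \(\varphi\ge1/2\) when \(|\theta|\le\eta\).

\emph{The range \(|\theta|>\eta\).}
Let \(\theta^{(p)}\) be \(\theta\) shifted by \(p\) places and padded with zeros, and define \(\varphi\) on longer vectors by the same product. Then \(\psi(\theta):=\E\mu_i(\theta)^2\) is the average of \(\varphi(\theta^{(p)}\pm\theta^{(p')})\) over \(p,p'\) and the sign. At least a quarter of the pairs have \(|p-p'|\ge r\), and their terms equal \(\varphi(\theta)^2\). Hence in this range
\[
\psi(\theta)\le\varrho:=\tfrac34+\tfrac14e^{-\eta^2}<1.
\]
For \(p<p'\), the coordinates \(p,\dots,p+r-1\) of \(\theta^{(p)}\pm\theta^{(p')}\) are obtained from \(\theta\) by a unitriangular integer matrix, which preserves the measure on the torus. By \eqref{eq:phi}, each term with \(p\ne p'\) therefore has \(L^r\) norm at most \(r^{-1/2}\). The terms with \(p=p'\) have total weight \(1/(2r)\), so \(\psi\) has \(L^r\) norm at most \(2r^{-1/2}\). For \(K\) large, it follows that
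\[
\E\int_{|\theta|>\eta}|F|\le\int_{|\theta|>\eta}\psi^{t/2}
\le\varrho^{t/2-r}2^rr^{-r/2}
\le\bigl(4\sqrt K\varrho^{K/2-1}\bigr)^rZ\le e^{-r}Z.
\]

\emph{The negative part for \(0<|\theta|\le\eta\).}
By \eqref{eq:conc}, \(\E\mu_i^-\le\varepsilon:=2\exp(-c_1r/(4M^2))\). Thus \(\E|\mu_i|\le\varphi(1+4\varepsilon)\), and
\[
\E F^-\le\E|F|-\E F\le\varphi^t(e^{4t\varepsilon}-1).
\]
If \(M^2\le\sqrt r\), the last bracket is \(O(te^{-c_1\sqrt r/4})\). In all cases \(M^2/r\le\eta^2\), so \eqref{eq:eta} gives \(4t\varepsilon\le c_2KM^2/2\). By \eqref{eq:flat},
\[
\int_{M^2>\sqrt r}e^{c_2KM^2/2}\,d\lambda\ll re^{-c_2K\sqrt r/2}.
\]
Combining the two ranges, we find an absolute \(c_3>0\) with
\begin{equation}\label{eq:negative}
\E\int F^-\le Ze^{-c_3\sqrt r}.
\end{equation}

\emph{The positive part.}
We have \(\int|\theta|^2d\lambda\ll1/K\). Together with \eqref{eq:flat}, this shows that \(\mathcal G:=\{0<|\theta|\le\eta,\ M\le\log r\}\) has \(\lambda(\mathcal G)\ge1/2\) when \(K\) and \(r\) are large. Fix \(\theta\in\mathcal G\), and put \(Y_i:=\mu_i/\varphi-1\). These variables are independent with mean zero. By \eqref{eq:conc}, they have variance \(O((\log r)^2/r)\), and \(\max_i|Y_i|\le r^{-2/5}\) with probability \(1-O(1/r)\). Chebyshev's inequality gives \(|\sum_iY_i|\le r^{1/5}\) with probability \(1-O(r^{-1/3})\). When both bounds hold,
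\[
F\ge\varphi^t\exp\Bigl(\sum_iY_i-\sum_iY_i^2\Bigr)\ge\varphi^t\exp(-r^{1/4}).
\]
By Fubini's theorem and Markov's inequality, with probability \(1-O(r^{-1/3})\) this holds on a set of \(\lambda\)-measure at least \(1/4\). In that case \(\int F^+\ge\frac14Z\exp(-r^{1/4})\). Markov's inequality applied to \eqref{eq:negative} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The failure probabilities in Proposition~\ref{prop:balance} are summable as \(r\) runs over powers of two. By the Borel--Cantelli lemma and \eqref{eq:positive}, almost surely \(L_u(2^{6Kr^2+2})\ge2^r\) for all large such \(r\). The largest one with \(6Kr^2+2\le\log_2N\) satisfies \(r\gg\sqrt{\log N}\).
\end{proof}

\section{The almost-sure upper bound}\label{sec:upper}

The main work is an exponential sum estimate. Randomness enters only through Lemma~\ref{lem:good}. The auxiliary notation of Section~\ref{sec:lower} is no longer in force.

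\subsection{The enumeration and its exponential sums}

Put \(v_j:=u_{j-1}\). As in \cite{HPX}, let \(B(m)\) be obtained from the binary expansion of \(m\ge0\) by replacing each \(2^i\) with \(X_i\). Since \(X_i=2^i+\sum_{j=1}^iv_j2^{i-j}\),
\begin{equation}\label{eq:B}
B(m)=m+\sum_{j\ge1}v_j\Bigl\lfloor\frac m{2^j}\Bigr\rfloor.
\end{equation}
Thus \(B\) lists \(A_0\) in increasing order, and \(B(m+h)\ge B(m)+B(h)\). Moreover \(0\le\alpha2^i-X_i\le1\), so
\begin{equation}\label{eq:linear}
0\le\alpha m-B(m)\le\text{the number of binary ones of }m.
\end{equation}
If \(Y\ge2\) consecutive integers include \(h+1\) elements of \(A_0\), then \(h\le B(h)<Y\). Hence
\begin{equation}\label{eq:local}
|A_0\cap[x,x+Y)|\le Y/\alpha+O(\log Y)\qquad(x\in\Z).
\end{equation}

Throughout this section \(n\) is a sufficiently large integer, and
\begin{gather*}
t:=\Bigl\lfloor\frac{\log_2n}{5000}\Bigr\rfloor,\qquad T:=5t,\qquad
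r:=\lceil n/t\rceil,\qquad H:=2^{20r},\\
I:=\lceil n^{1/20}\rceil,\qquad D:=\lceil n^{1/10}\rceil,\qquad
V:=\lceil n^{1/5}\rceil,\qquad W:=\lceil n^{1/2}\rceil,\qquad \delta:=2^{-D}.
\end{gather*}

\begin{proposition}\label{prop:sum}
Almost surely, the following holds for all large \(n\). Let \(m_0\ge0\), \(d\ge1\) and \(\ell\ge2^{25r}\) be integers with \(m_0+(\ell-1)d<2^n\). Then, for all real \(\xi,\eta\) with \(\|\xi\|\ge n^{-1/100}\),
\[
\Bigl|\frac1\ell\sum_{0\le k<\ell}e\bigl(\xi B(m_0+kd)+\eta k\bigr)\Bigr|\le n^{-2}.
\]
\end{proposition}

The proof occupies the next four subsections.

\subsection{Step functions with random jumps}

Put \(\tau(m):=\lceil3\sqrt{tm}\rceil\). Consider an array with entries in \(\{0,\pm1\}\), at most \(t\) rows, and \(12t\) columns. Call it \emph{\(\xi\)-good} if, for every nonempty set \(S\) of rows, any \(\tau(|S|)\) consecutive columns include one whose sum \(c\) over \(S\) satisfies \(\|\xi c\|\ge\|\xi\|/2\).

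\begin{lemma}\label{lem:good}
Almost surely, the following holds for all large \(n\). Given any real \(\xi\), any collection of at most \(t\) integers \(n_a\in[0,n]\) at mutual distance at least \(r\), and any signs \(\sigma_a\), there is an integer \(s\in[0,D]\) for which the array \((\sigma_av_{n_a+s+z})_{a,\,1\le z\le12t}\) is \(\xi\)-good.
\end{lemma}

\begin{proof}
Goodness depends on \(\xi\) only through the set of integers \(c\in[-t,t]\) with \(\|\xi c\|<\|\xi\|/2\). There are at most \(2^{2t+1}\) such sets. None contains two consecutive integers, so a given column sum lies in a given one with probability at most \(1/2\). Since \(\binom tm\le(et/m)^m\le2^{2\sqrt{tm}}\), a fixed array fails to be good with probability at most
\[
\sum_{m=1}^t\binom tm\,12t\,2^{-\tau(m)}\le12t^22^{-\sqrt t}\le\frac12.
\]
The arrays with \(12t\mid s\) are independent. The conclusion therefore fails at \(n\) with probability at most \(2^{2t+1}t(2n+2)^t2^{-D/(12t)}\). This is summable, and the Borel--Cantelli lemma applies.
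\end{proof}

A \emph{system} consists of an index set \(\cC\) with \(1\le|\cC|\le t\), an integer \(b\ge12t\), a real number \(P>0\), and integers \(P_a\) \((a\in\cC)\), not all even, such that
\[
\rho_a:=P_a/P\ \text{ satisfies }\ \tfrac14\le|\rho_a|\le2,
\qquad\text{and}\qquad \nu_a:=\nu_2(P_a)\le b.
\]
Its \emph{period} is \(\Pi:=2^{2b}P\). The next lemma shows that goodness prevents cancellation in a system, whatever the phases.

\begin{lemma}\label{lem:step}
Given a system, real numbers \(\phi_a\), and \(c_{a,z}\in\{0,1\}\), put
\[
G(y):=\sum_{a\in\cC}\sum_{z=1}^{2b}c_{a,z}\Bigl\lfloor\frac{\rho_ay+\phi_a}{2^z}\Bigr\rfloor,
\qquad g:=\Delta_PG,
\]
so that \(g\) has period \(\Pi\). Let \(y_0,\dots,y_T\) be independent and uniform on \(\R/\Pi\Z\), and put \(\Omega:=\Delta_{y_1}\cdots\Delta_{y_T}g(y_0)\). If the array \((\sgn(P_a)c_{a,\nu_a+z})_{a\in\cC,\,1\le z\le12t}\) is \(\xi\)-good, then
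\[
\E\cos(2\pi\xi\Omega)\le1-2^{-35t}\|\xi\|^2.
\]
\end{lemma}

\begin{proof}
Put \(\sigma:=2^{-T-2}/t\). Say that \(a\) is \emph{active} at \(y\) if an integer \(m_a\) lies between \(\rho_ay+\phi_a\) and \(\rho_a(y+\sigma)+\phi_a\). We ignore the null set of \(y\) for which an endpoint is an integer. For uniform \(y\), each index is active with probability between \(\sigma/4\) and \(2\sigma\).

Fix \(y\) at which an index with odd \(P_a\) is active. For \(x\in\Z\),
\[
J(x):=\Delta_\sigma G(y+xP)
=\sum_{a\text{ active}}\sgn(P_a)\sum_{\substack{1\le z\le2b\\2^z\mid m_a+xP_a}}c_{a,z}.
\]
An index with \(2^{\nu_a}\nmid m_a\) makes a contribution independent of \(x\). Let \(S_0\ne\emptyset\) be the set of the other active indices. For \(a\in S_0\), the number \(x_a:=-m_a/P_a\) is a \(2\)-adic integer, and
\[
\nu_2(m_a+xP_a)=\nu_a+\nu_2(x-x_a).
\]

We select a well-separated cluster of the \(x_a\). Begin with \(S=S_0\) and \(z_0=0\), and put \(z_1:=z_0+\tau(|S|)+1\). If the \(x_a\) with \(a\in S\) all agree modulo \(2^{z_1}\), stop. Otherwise split \(S\) by these residues, replace \(S\) by a smallest nonempty part and \(z_0\) by \(z_1\), and repeat. Each replacement at least halves \(|S|\), so at the end
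\[
z_1\le\sum_{0\le k\le\log_2t}\bigl(3t2^{-k/2}+2\bigr)\le12t.
\]
Let \(x_*\) be one of the \(x_a\) with \(a\in S\). Then \(\nu_2(x_a-x_*)\ge z_1\) for \(a\in S\), while \(\nu_2(x_a-x_*)<z_0\) for \(a\in S_0\setminus S\).

For \(z_0\le z<z_1\), choose an integer \(x(z)\in[0,2^{12t})\) with \(\nu_2(x(z)-x_*)=z\). The valuation \(\nu_2(x(z)-x_a)\) equals \(z\) for \(a\in S\), and does not depend on \(z\) for \(a\in S_0\setminus S\). Therefore
\[
J(x(z))-J(x(z-1))=\sum_{a\in S}\sgn(P_a)c_{a,\nu_a+z}\qquad(z_0<z<z_1).
\]
These are \(\tau(|S|)\) consecutive column sums. Since \(J(x+1)-J(x)=\Delta_\sigma g(y+xP)\), goodness and the triangle inequality give
\[
\sum_{0\le x<2^{12t}}\|\xi\Delta_\sigma g(y+xP)\|\ge\|\xi\|/2.
\]
Averaging over \(y\), we obtain \(\E\|\xi\Delta_\sigma g(y_0)\|\ge2^{-12t-3}\sigma\|\xi\|\).

Let \(\Omega'\) be \(\Omega\) with \(y_0\) replaced by \(y_0+\sigma\). Given \(y_0\), each of the other \(2^T-1\) points at which \(\Omega\) evaluates \(g\) is uniform. With conditional probability at least \(1-2^T\cdot2t\sigma=1/2\), no index is active at any of them, and then \(\Omega'-\Omega=\pm\Delta_\sigma g(y_0)\). As \(\Omega\) and \(\Omega'\) have the same distribution,
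\[
2\,\E\|\xi\Omega\|\ge\E\|\xi(\Omega'-\Omega)\|\ge2^{-12t-4}\sigma\|\xi\|.
\]
Thus \(\E\|\xi\Omega\|\ge2^{-17t-7}\|\xi\|/t\). The lemma follows from \(1-\cos2\pi x\ge8\|x\|^2\) and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Freezing binary positions}

Until the end of the proof of Proposition~\ref{prop:sum}, fix \(u\) and \(n\) satisfying Lemma~\ref{lem:good}, and fix \(m_0,d,\ell,\xi,\eta\) as in the proposition. Put \(\theta_j:=d/2^j\). An integer \(h\) \emph{freezes} a set of positions if \(\|h\theta_j\|\le\delta\) for every \(j\) in the set. The name is explained by the following variant of the carry lemmas in \cite{MR,Spi}.

\begin{lemma}\label{lem:carry}
Let \(f(k)=\lfloor\theta k+\phi\rfloor\), let \(h\in\Z\), and let \(m\) be an integer nearest to \(h\theta\). Among any \(\ell\) consecutive integers \(k\), at most \(\|h\theta\|\ell+|h|\) have \(\Delta_hf(k)\ne m\).
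\end{lemma}

\begin{proof}
With \(\beta:=h\theta-m\), the quantity
\[
\Delta_hf(k)-m=\beta+\{\theta k+\phi\}-\{\theta(k+h)+\phi\}
\]
is always \(0\) or \(\sgn\beta\). On summing over \(k\), the fractional parts telescope to at most \(|h|\) in absolute value.
\end{proof}

Call a positive integer \(p\) an \emph{anchor} if
\[
\theta_p=\frac{c_p}{q_p}+\beta_p,\qquad \gcd(c_p,q_p)=1,\qquad
1\le q_p\le2^{4r},\qquad \frac1{2H}<|\beta_p|\le\frac1H.
\]
Distinct fractions with such denominators differ by at least \(2^{-8r}\), so this representation is unique. For the same reason, anchors \(p'<p\le p'+5r\) would satisfy \(\beta_{p'}=2^{p-p'}\beta_p\), which is impossible. Hence anchors are more than \(5r\) apart. They lie in \([16r,n-4r]\), because \(|\beta_p|\ge2^{-p}/q_p\), \(\theta_p>1/(2H)\) and \(d\le2^{n+1-25r}\). In particular there are at most \(t/5+1\) of them.

Start with \(q=1\), and replace \(q\) by \(\lcm(q,q_p)\) as long as some anchor has \(1<q_p/\gcd(q,q_p)\le2^{2W}\). At the end \(q\le2^{2Wt}\le2^{r/2}\). Call an anchor \emph{slow} if \(q_p\mid q\). Then
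\begin{equation}\label{eq:notslow}
q_p/\gcd(q,q_p)>2^{2W}\qquad\text{for every anchor that is not slow.}
\end{equation}
There is at least one slow anchor, namely the \(p\) with \(1/(2H)<\theta_p\le1/H\).

Partition the positions \(1,\dots,n\) into the intervals \([p-W,p]\), one for each anchor, and at most \(2t\) further intervals of at most \(r\) positions each. The parts that do not come from slow anchors are called \emph{free}. There are at most \(3t\) of these.

\begin{lemma}\label{lem:free}
For every free interval \(J\) and every real \(x\) with \(|x|\le\delta/2\), some \(h\in q\Z\) with \(|h/H-x|\le2^{-W}\) freezes \(J\).
\end{lemma}

\begin{proof}
Write \(J=[j-L,j]\), where \(L<r\). It suffices to arrange \(\|h\theta_j\|\le2^{-L}\delta\). Dirichlet's theorem gives coprime \(c,m\) with \(1\le m\le2^{10r}\) and \(|q\theta_j-c/m|\le2^{-10r}/m\). Any \(m\) consecutive multiples of \(q\) then include an \(h\) with \(\|h\theta_j\|\le2/m\). Since \(qm\le2^{-W}H\), this proves the lemma when \(m\ge2^{L+1}/\delta\).

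Suppose that \(m<2^{L+1}/\delta\). Then \(qm\le2^{2r}\), and \(\theta_j=c/(qm)+\beta\) with \(|\beta|\le2^{-10r}\). If \(|\beta|\le2^{-L}/H\), take a multiple \(h\) of \(qm\) nearest to \(xH\); it has \(|h\beta|\le2^{-L}\delta\). If \(|\beta|\ge2^W/H\), round \(xH\) first to a nearest multiple of \(1/\beta\), and then to a nearest multiple \(h\) of \(qm\). This gives \(|h/H-x|\le2^{-W}\) and \(\|h\theta_j\|\le qm|\beta|\le2^{-8r}\).

In the remaining case, some integer \(s\) with \(-L<s\le W\) has \(1/(2H)<2^{-s}|\beta|\le1/H\). Then \(p=j+s\) is an anchor, and \([p-W,p]\) meets \(J\). The two intervals must coincide, so \(p=j\), \(L=W\) and \(q_p\mid qm\). Hence \(q_p/\gcd(q,q_p)\le m<2^{W+1+D}\le2^{2W}\). By \eqref{eq:notslow} the anchor is slow, although \(J\) is free. So this case does not occur.
\end{proof}

For the slow anchors we need a quantitative Kronecker theorem. Statements of this kind are standard (see \cite{GM}), and we include the usual Fej\'er kernel proof.

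\begin{lemma}\label{lem:kronecker}
Let \(M\ge1\) be an integer. Suppose that real numbers \(\lambda_1,\dots,\lambda_m\) satisfy \(|\sum_jk_j\lambda_j|\ge\varepsilon>0\) for all nonzero integer vectors with \(\max_j|k_j|\le M\). For any real \(y_1,\dots,y_m\), there is a real \(x\) with \(|x|\ll1/\varepsilon\) and \(\|\lambda_jx-y_j\|\le\sqrt{m/M}\) for every \(j\).
\end{lemma}

\begin{proof}
Fix a Schwartz probability density \(\psi\) whose Fourier transform is supported in \((-1,1)\). Let \(F(y):=\sin^2(\pi My)/(M\sin^2\pi y)\). Both \(F(y)\) and \(F(y)\sin^2\pi y\) are trigonometric polynomials of degree at most \(M\), with constant terms \(1\) and \(1/(2M)\). Consider the measure
\[
\varepsilon\psi(\varepsilon x)\prod_jF(\lambda_jx-y_j)\,dx.
\]
When we integrate \(1\), \(x^2\) or \(\sum_j\sin^2\pi(\lambda_jx-y_j)\) against it, the hypothesis leaves only constant terms. The three integrals are therefore \(1\), \(O(\varepsilon^{-2})\) and \(m/(2M)\). By Markov's inequality, some \(x\) with \(|x|\ll1/\varepsilon\) has \(\sum_j\sin^2\pi(\lambda_jx-y_j)\le2m/M\). Now use \(\sin^2\pi y\ge4\|y\|^2\).
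\end{proof}

\subsection{Independent groups of positions}

We now find \(I\) groups of positions which can be moved independently while any one part of the remaining positions is frozen. Given a system and integers \(j_{a,i}\), we refer to
\[
j_{a,i}+z\qquad(a\in\cC,\ 1\le i\le I,\ 1\le z\le2b)
\]
as the \emph{core positions}. An integer \(h\) \emph{realizes} \(\by=(y_1,\dots,y_I)\in\R^I\) if \(|h|\le H\) and
\[
\|h\theta_{j_{a,i}+z}-2^{-z}\rho_ay_i\|\le\delta\qquad\text{for all }a,i,z.
\]

\begin{proposition}\label{prop:cores}
There are a system, integers \(j_{a,i}\), and a partition \(\{1,\dots,n\}=J_0\cup\dots\cup J_T\), with empty parts allowed, such that the core positions are distinct elements of \(J_0\) and the following hold.
\begin{enumerate}
\item[(i)] For each \(i\), the array \((\sgn(P_a)v_{j_{a,i}+\nu_a+z})_{a\in\cC,\,1\le z\le12t}\) is \(\xi\)-good.
\item[(ii)] For \(1\le l\le T\), every \(\by\in\R^I\) is realized by an integer that freezes \(J_l\).
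\item[(iii)] For each \(i\), the vector with \(i\)th entry \(P\) and other entries zero is realized by an integer \(h_i\) that freezes the non-core positions of \(J_0\).
\end{enumerate}
\end{proposition}

\begin{proof}
List the slow anchors as \(p_1,p_2,\dots\), and put \(\gamma_a:=H\beta_{p_a}\). Then \(1/2<|\gamma_a|\le1\), and
\begin{equation}\label{eq:slow}
h\theta_{p_a-s}\equiv2^s\gamma_a\,h/H\pmod1\qquad(h\in q\Z,\ 0\le s\le W).
\end{equation}

\emph{Step 1: the system.}
We collect those \(\gamma_a\) that have an approximate common period. Begin with \(\cC=\{1\}\), \(P=1/|\gamma_1|\), \(b=D\) and \(w=(t+2)V\). At each stage let \(P_a\) be the integer nearest to \(P\gamma_a\). We maintain the conditions
\begin{equation}\label{eq:period}
1\le P\le2^b,\qquad |P\gamma_a-P_a|\le2^{-w}\quad(a\in\cC),
\qquad P_a\text{ is odd for some }a\in\cC.
\end{equation}
Suppose that some \(a\notin\cC\) has \(\|mP\gamma_a\|\le2^{V-w}\) for an integer \(1\le m\le2^{25b}\). Take the least such \(m\), add \(a\) to \(\cC\), and replace \((P,b,w)\) by \((mP,26b,w-V)\). There are fewer than \(t\) steps, so throughout
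\[
D\le b\le26^tD\le n^{0.11},\qquad 2V\le w\le W/4.
\]
The first two conditions in \eqref{eq:period} persist, since \(25b\le V\). So does the third. Indeed, if \(m\) is odd, an earlier odd integer stays odd. If \(m\) is even, the new \(P_a\) is odd, since otherwise \(m/2\) would have qualified.

When the process stops, we have a system with \(|P_a|\le2^b\), \(\Pi\le2^{3b}\) and \(|\rho_a-\gamma_a|\le2^{-w}\). For \(a\notin\cC\), define the real number \(\kappa_a\) by
\begin{equation}\label{eq:kappa}
2^{-\kappa_a}:=\min_{1\le m\le2^{25b}}\|mP\gamma_a\|>2^{V-w}.
\end{equation}

\emph{Step 2: the positions.}
We choose integers \(s_1<\dots<s_I\) in \([W/2,(W+V)/2]\) such that (i) holds with \(j_{a,i}:=p_a-s_i\), and
\begin{equation}\label{eq:spacing}
|s_i-s_{i'}|\ge60b,\qquad |s_i-s_{i'}-\kappa_a|\ge60b
\qquad(i\ne i',\ a\notin\cC).
\end{equation}
Select them one at a time, and sort them afterwards. Each choice excludes at most \(2t+1\) intervals of length \(120b\). Since \(Itb=o(V)\), a run of admissible integers \(s',\dots,s'+D\) always remains. Lemma~\ref{lem:good}, with \(n_a=p_a+\nu_a-s'-D\), shows that one member of the run gives a good array.

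A position \(p_a-s\), \(0\le s\le W\), is \emph{near} if \(|s-s_i|\le5b\) for some \(i\), and \emph{far} otherwise. Let \(J_0\) consist of the near positions with \(a\in\cC\). It contains the core positions, and these are distinct. The other parts are the free intervals, the set of far positions for each \(a\), and the set of near positions for each \(a\notin\cC\). These number at most \(5t=T\), and we add empty parts if necessary.

Say that a real number \(x\) \emph{fits} \(\by\) if
\[
|x|\le2^{w-b-s_I-1},\qquad \dist(2^{s_i}x-y_i,\Pi\Z)\le\delta/4\quad(1\le i\le I).
\]
In this case \(|x|\le\delta/2\), and every \(h\in q\Z\) with \(|h/H-x|\le2^{-W}\) realizes \(\by\). To see this, apply \eqref{eq:slow} with \(s=s_i-z\). Replacing \(\gamma_a\) by \(\rho_a\) costs at most \(2^{s_i-1-w}|h/H|\le\delta/2\). Replacing \(2^{s_i}h/H\) by \(y_i\) then costs at most \(\delta/2\) modulo one, because \(2^{-z}\rho_a\Pi\in\Z\).

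By \emph{rounding} \(x\) we mean taking a multiple \(h\) of \(q\) nearest to \(xH\). This changes each \(2^s\gamma_ax\), \(s\le W\), by at most \(2^Wq/H\le\delta/4\).

\emph{Step 3: far positions and free intervals.}
Fix \(a\) and \(\by\). Choose successively \(x_i\in2^{-s_i-2b}\gamma_a^{-1}\Z\), for \(i=1,\dots,I\), with
\[
|x_i|\le2^{-s_i}\Pi,\qquad
\dist\bigl(2^{s_i}(x_1+\dots+x_i)-y_i,\Pi\Z\bigr)\le2^{-2b}.
\]
Put \(x:=\sum_ix_i\). By \eqref{eq:spacing}, we have \(2^{s_i}\sum_{i'>i}|x_{i'}|\le2^{1-57b}\) and \(|x|\le2^{3b+1-s_1}\). Hence \(x\) fits \(\by\). If \(p_a-s\) is far, then \(2^s\gamma_ax_i\) is an integer whenever \(s_i<s-5b\). The other terms have \(s_i>s+5b\), and total at most \(2^{1-2b}\le\delta/2\) in absolute value. Rounding \(x\) proves (ii) for the far positions of \(a\), and also for empty parts. Applying Lemma~\ref{lem:free} to the same \(x\) proves (ii) for the free intervals.

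\emph{Step 4: near positions with \(a\notin\cC\).}
We apply Lemma~\ref{lem:kronecker} with \(M=2^{25b}\) to the \(2I\) frequencies \(2^{s_i-5b}\gamma_a\) and \(2^{s_i}/\Pi\), with targets \(0\) and \(y_i/\Pi\), respectively. A combination with integer coefficients \(|k_i|,|k_i'|\le M\) has the form
\begin{equation}\label{eq:combination}
\frac{2^{-5b}}P\sum_i2^{s_i}\Lambda_i,\qquad \Lambda_i:=k_iP\gamma_a+2^{3b}k_i'.
\end{equation}
If \((k_i,k_i')\ne(0,0)\), then \(2^{-\kappa_a}\le|\Lambda_i|\le2^{29b}\). Let \(\Lambda_*=k_*P\gamma_a+k_*'\), with integers \(1\le k_*\le M\) and \(k_*'\), have absolute value \(2^{-\kappa_a}\). The number \(k_*\Lambda_i-k_i\Lambda_*\) is an integer. If it vanishes, then \(|\Lambda_i|\le M2^{-\kappa_a}\). If it does not, then \(|\Lambda_i|\ge1/(2M)\). Thus \(\log_2|2^{s_i}\Lambda_i|\) is within \(29b\) of either \(s_i\) or \(s_i-\kappa_a\).

By \eqref{eq:spacing}, any two nonzero terms in \eqref{eq:combination} differ in size by a factor of at least four. A nontrivial combination therefore has absolute value at least \(2^{s_1-\kappa_a-6b-1}\). Lemma~\ref{lem:kronecker} and \eqref{eq:kappa} give an \(x\) with \(|x|\ll2^{6b+w-V-s_1}\) and
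\[
\|2^{s_i-5b}\gamma_ax\|\le2^{-12b},\qquad
\|(2^{s_i}x-y_i)/\Pi\|\le2^{-12b}\qquad(1\le i\le I).
\]
Since \(s_I-s_1\le V/2\) and \(b=o(V)\), this \(x\) fits \(\by\). For a near position \(p_a-s\) we have \(\|2^s\gamma_ax\|\le2^{-2b}\le\delta/2\). Rounding completes the proof of (ii).

\emph{Step 5: the part \(J_0\).}
Obtain \(h_i\) by rounding \(2^{-s_i}P\). If \(p_a-s\in J_0\), then \(|s-s_i|\le V\), so \eqref{eq:slow} and \eqref{eq:period} give
\[
\|h_i\theta_{p_a-s}-2^{s-s_i}P_a\|\le2^{V-w}+\delta/4\le\delta/2.
\]
The number \(2^{s-s_i}P_a\) is an integer when \(s\ge s_i\), and has absolute value at most \(\delta/2\) when \(s<s_i-2b\). For \(s=s_i-z\) with \(1\le z\le2b\), it equals \(2^{-z}\rho_aP\). This proves (iii).
\end{proof}

\subsection{Repeated differencing}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
For all \(k\in\Z\), put
\[
f_j(k):=\Bigl\lfloor\frac{m_0+kd}{2^j}\Bigr\rfloor,\qquad
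\Phi(k):=e\Bigl(\xi\sum_{j=1}^nv_jf_j(k)+(\xi d+\eta)k\Bigr).
\]
By \eqref{eq:B}, we must bound \(|\E\Phi(k)|\), where \(k\) is uniform on \(\{0,\dots,\ell-1\}\). The sequence \(u\) stays fixed in all expectations below.

Independently of \(k\) and of each other, choose \(\by_0\) uniformly from \(\{0,P\}^I\) and \(\by_1,\dots,\by_T\) uniformly from \([0,\Pi)^I\). Let \(h^{(0)}(\by_0)\) be the sum of the \(h_i\) with \(y_{0,i}=P\). For \(l\ge1\), let \(h^{(l)}(\by_l)\) be the least integer that realizes \(\by_l\) and freezes \(J_l\). Since \((I+T)H\le\delta\ell\),
\[
\E\Phi(k)=S+O(\delta),\qquad
S:=\E\,\Phi\Bigl(k+\sum_{l=0}^Th^{(l)}(\by_l)\Bigr).
\]
Take independent copies \(\by_l^0,\by_l^1\) of each \(\by_l\). The Cauchy--Schwarz inequality, used once in each \(\by_l\), gives
\begin{equation}\label{eq:box}
|S|^{2^{T+1}}\le\E\,e\Bigl(\xi\sum_{j=1}^nv_j\Box_j\Bigr),\qquad
\Box_j:=\sum_{\omega\in\{0,1\}^{T+1}}(-1)^{\omega_0+\dots+\omega_T}
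f_j\Bigl(k+\sum_{l=0}^Th^{(l)}(\by_l^{\omega_l})\Bigr).
\end{equation}
The linear phase has cancelled.

Suppose that \(j\in J_l\) is not a core position, and condition on all the vectors. The integer \(h:=h^{(l)}(\by_l^1)-h^{(l)}(\by_l^0)\) satisfies \(\|h\theta_j\|\le2I\delta\) and \(|h|\le2\delta\ell\). Pairing terms along the \(l\)th coordinate writes \(\Box_j\) as an alternating sum of \(2^T\) translates of \(\Delta_hf_j\). By Lemma~\ref{lem:carry}, these are all equal with probability \(1-O(2^TI\delta)\), and then \(\Box_j=0\).

Now let \(j=j_{a,i}+z\) be a core position, and put \(\phi_{a,i}:=(m_0+kd)/2^{j_{a,i}}\). By Proposition~\ref{prop:cores}, the argument of the floor function at \(\omega\) equals
\[
2^{-z}\Bigl(\phi_{a,i}+\rho_a\sum_{l=0}^Ty_{l,i}^{\omega_l}\Bigr)
+\sum_{l=0}^TN_{j,l}(\by_l^{\omega_l})+O(I\delta),
\]
where the functions \(N_{j,l}\) are integer-valued. These integers cancel in \(\Box_j\). Given \(k\), the first term is uniform modulo one, because \(2^{-z}\rho_a\Pi\) is a nonzero integer. So, with probability \(1-O(2^TI\delta)\), deleting the error terms changes none of the floors.

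Let \(G_i\) be the function in Lemma~\ref{lem:step} with phases \(\phi_{a,i}\) and coefficients \(c_{a,z}=v_{j_{a,i}+z}\). We have shown that, with probability \(1-O(n^2\delta)\),
\[
\sum_{j=1}^nv_j\Box_j=\sum_{i=1}^I\Gamma_i,\qquad
\Gamma_i:=\sum_\omega(-1)^{\omega_0+\dots+\omega_T}G_i\Bigl(\sum_{l=0}^Ty_{l,i}^{\omega_l}\Bigr).
\]
Given \(k\), the \(\Gamma_i\) are independent. If \(y_{0,i}^0=y_{0,i}^1\), then \(\Gamma_i=0\). Otherwise \(\Gamma_i\) is a uniformly random sign times the variable \(\Omega\) of Lemma~\ref{lem:step}, since \(\sum_{l\ge1}y_{l,i}^0\) and the differences \(y_{l,i}^1-y_{l,i}^0\) \((l\ge1)\) are independent and uniform modulo \(\Pi\). By that lemma and Proposition~\ref{prop:cores}(i),
\[
0\le\E\bigl(e(\xi\Gamma_i)\mid k\bigr)\le1-2^{-35t-1}\|\xi\|^2.
\]
Since \(I\|\xi\|^2\ge n^{0.03}\) and \(2^{35t}\le n^{0.007}\), inequality \eqref{eq:box} yields
\[
|S|^{2^{T+1}}\le\exp\bigl(-2^{-35t-1}I\|\xi\|^2\bigr)+O(n^2\delta)\le\exp(-n^{0.02}).
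\]
Finally \(2^T\le n^{0.001}\), so \(|S|\le\exp(-n^{0.01})\), and the proposition follows.
\end{proof}

\subsection{Smoothing and proof of Theorem~\ref{thm:upper}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix \(u\) satisfying Proposition~\ref{prop:sum}, let \(N\) be large, and put \(n:=\lceil\log_2N\rceil+1\) and \(Q:=2^{25r}\). Choose the absolute constant \(C\) so that \(N^{C/\log\log N}\ge Q^6\). Let \(\cP\subseteq[1,N]\) be a progression with difference \(d_0\) and at least \(Q^6\) terms. Let \(R\) be the power of two in \([8n,16n)\).

We first cut \(\cP\) into pieces around whose terms \(A_0\) has one fixed shape. By Dirichlet's theorem, there are integers \(1\le q_0\le Q^3\) and \(d_1\) with
\[
\Bigl|\frac{q_0d_0}{\alpha R}-d_1\Bigr|\le Q^{-3}.
\]
Here \(d_1\ge1\), because \(1/(2R)>Q^{-3}\). After discarding at most \(Q^5\) terms, partition \(\cP\) into progressions of difference \(q_0d_0\) and length \(Q^2\). Let \((x_k)_{0\le k<Q^2}\) be one of these. Let \(m_0\) be a multiple of \(R\) nearest to \(x_0/\alpha\), and put \(m_k:=m_0+kRd_1\). Then
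\begin{equation}\label{eq:track}
|x_k/\alpha-m_k|\le3R/4,\qquad 0\le m_k<2^n.
\end{equation}
Split the indices according to \(\nu_2(m_k)\), with \(\nu_2(0)=\infty\). There are at most \(n+1\) classes, and each is a progression. Discard those with fewer than \(Q\) members. Altogether we have discarded a proportion \(O(n/Q)\) of \(\cP\).

Reindex a remaining class by \(0\le k<\ell\). Now \((x_k)\) and \((m_k)\) are progressions satisfying \eqref{eq:track}, \(\ell\ge Q\), and the \(m_k\) are positive multiples of \(R\) with a common valuation \(\nu\). For \(|h|<R\), formula \eqref{eq:B} gives
\[
B(m_k+h)-B(m_k)=h+\sum_{j=1}^\nu v_j\lfloor h/2^j\rfloor,
\]
which does not depend on \(k\). Put \(Z_k:=x_k-B(m_k)\) and \(A':=A_0-B(m_0)\). By \eqref{eq:linear} and \eqref{eq:track}, we have \(|Z_k|\le2R\), and \(x_k=B(m)\) forces \(|m-m_k|<R\). Hence
\begin{equation}\label{eq:offset}
x_k\in A\quad\Longrightarrow\quad Z_k\in A'.
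\end{equation}

Let \(\mu\) be the distribution of \(Z_k\) for uniform \(k\), and put \(\xi_0:=n^{-1/100}\). Proposition~\ref{prop:sum} gives \(|\widehat\mu(\xi)|\le n^{-2}\) for \(\|\xi\|\ge\xi_0\). Fix a Schwartz function \(\psi\) with \(\mathbf 1_{[-1,1]}\le\widehat\psi\le\mathbf 1_{[-2,2]}\), and set \(\chi(z):=\xi_0\psi(\xi_0z)\) for \(z\in\Z\). By Poisson summation, \(0\le\widehat\chi\le1\), and \(\widehat\chi(\xi)=1\) for \(\|\xi\|\le\xi_0\). Fourier inversion therefore gives \(|\mu-\mu*\chi|\le n^{-2}\) pointwise. Since \(\mu\) is supported in \([-2R,2R]\),
\[
\sum_z|\mu(z+1)-\mu(z)|\le\sum_z|\chi(z+1)-\chi(z)|+O(Rn^{-2})\ll\xi_0.
\]
Average over \(Y:=\lceil n^{1/200}\rceil\) consecutive translates and apply \eqref{eq:local}. This gives
\[
\mu(A')\le\frac1Y\sum_{0\le y<Y}\mu(A'-y)+O(Y\xi_0)
\le\frac1\alpha+O(n^{-1/200}\log n).
\]
Using \eqref{eq:offset} and summing over the classes proves \eqref{eq:density}. Almost surely \(\alpha>1\), so the right side of \eqref{eq:density} is eventually less than \(|\cP|\). The bound for \(L_u(N)\) follows.
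\end{proof}

\section{Further discussion}\label{sec:discussion}

The density estimate \eqref{eq:density} has no lower counterpart, because the complement of \(A\) contains far longer progressions than \(A\) does. This follows from the description of the gaps in \cite[Section~3]{HPX}.

\begin{proposition}
Almost surely, for all large \(N\), the set \([1,N]\setminus A\) contains an arithmetic progression of length \(\gg N^{1/8}\).
\end{proposition}

\begin{proof}
Almost surely \(U_{6h}\ge2h+3\) for all large \(h\). Let \(m=2^{6h}c\) with \(1\le c\le2^{2h}\). By \eqref{eq:B} and \eqref{eq:linear}, we have \(B(m)-B(m-1)\ge1+U_{6h}\) and \(0\le\alpha m-B(m)\le2h\). So no integer within distance one of \(\alpha m-2h-2\) lies in \(A\). Choose integers \(1\le q\le2^h\) and \(d\) with \(|q\alpha2^{6h}-d|\le2^{-h}\). The integers \(kd-2h-2\), \(1\le k\le2^h\), then lie in \([1,2^{8h+1}]\setminus A\).
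\end{proof}

On the lower side, Lemma~\ref{lem:switch} cannot give more than Theorem~\ref{thm:lower}, apart from the value of \(c\).

\begin{proposition}
Almost surely, for all large \(r\), no relation as in Lemma~\ref{lem:switch} exists with \(n\le r^2/20\).
\end{proposition}

\begin{proof}
Such a relation uses \(m\le r/20\) windows, and there are at most \(r^{2m}\) choices of positions and signs. For each choice, the \(r\) coordinates of the sum are independent, and each vanishes with probability at most \((m+1)^{-1/2}\). Since \(m/\log(m+1)\) is increasing, \(r^{2m}\le(m+1)^{r/4}\) for large \(r\). The total probability is thus at most \(r2^{-r/4}\), which is summable.
\end{proof}

By Theorem~\ref{thm:lower}, the conjectured upper bound \(\exp(C\sqrt{\log N})\) of \cite{HPX} would be sharp up to the constant. Our argument stops at \(N^{C/\log\log N}\) for the following reason. A progression of length \(N^{1/t}\) calls for about \(t\) differencings, and each halves the exponent of the saving. That exponent is only a power of \(\log N\), which restricts us to \(t=O(\log\log N)\). We also do not know whether the bound in Theorem~\ref{thm:lower} holds for every binary sequence.

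\end{document}
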